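# Linear spectral statistics of the sample coherence matrix: non-Gaussian series, all bandwidths o(N), and the full frequency grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loubaton, Rosuel and Vallet proved a central limit theorem for linear spectral statistics of the sample coherence matrix of $M\asymp N^\alpha$ independent complex Gaussian series of length $N$. They need $\alpha<4/5$ at one frequency, and $\alpha<7/9$ on a thinned frequency grid. We prove a quantitative joint Gaussian approximation for real or complex, possibly nonlinear, series with summable cumulants up to order eight. It gives the one-frequency theorem for every bandwidth $o(N)$. It also gives the limit laws of the sum, the sum of squares and the maximum over the full grid for every $\alpha\in(1/2,1)$. The centring is explicit and has a version computed from the data alone.

## 1. Results

### 1.1 Setting and previous work

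Let $y_1,\dots,y_M$ be independent, centred, strictly stationary series, real or complex, observed at times $t=1,\dots,N$. Their laws may depend on $N$. Let $n=B+1$ be odd. For a frequency $\nu$, let $F_\nu$ be the $n\times N$ matrix with entries $N^{-1/2}e^{-2\pi i(t-1)(\nu+j/N)}$, $|j|\le B/2$. Put
$$u_m=\frac{F_\nu y_m}{\|F_\nu y_m\|},\qquad \hat C(\nu)_{mm'}=u_{m'}^*u_m,\qquad T_\nu=\operatorname{Tr}f(\hat C(\nu)).$$
If $F_\nu y_m=0$, let $u_m$ be a fixed unit vector. The matrix $\hat C(\nu)$ is the smoothed-periodogram coherence matrix. Throughout,
$$n\to\infty,\qquad c=M/n\to c_\infty\in(0,\infty),\qquad \delta=n/N\to0,\qquad \eta:=\delta+n^{-1/2}.$$
Let $\mu_c$ be the Marchenko–Pastur law, and set
$$f_l=\frac1\pi\int_0^\pi f(1+c+2\sqrt c\cos\theta)\cos l\theta\,d\theta,\qquad \sigma^2=\sum_{l\ge2}lf_l^2 .$$

To my knowledge, the best previous result is that of Loubaton, Rosuel and Vallet [1], which builds on [2]. They assume circular complex Gaussian series, $c_\infty<1$, and $n\asymp N^\alpha$ with $\alpha>1/2$. The spectral densities $s_m$ are bounded below, and the autocovariances are summable against $|l|^{\gamma_0}$ for some $\gamma_0>4$. In our notation their centring is
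$$\kappa^0_\nu=M\!\int\! f\,d\mu_c+f_2\,(M\ell^2v_N-1),\qquad \ell=\frac1M\sum_m\frac{s_m'(\nu)}{s_m(\nu)},\quad v_N=\frac1n\sum_j\frac{j^2}{N^2}.$$
(Their ratio $c_N$ has to be read as $M/(B+1)$.) They prove:

- $(T_\nu-\kappa^0_\nu)/\sigma\Rightarrow\mathcal N(0,1)$ for $\alpha<4/5$;
- central limit theorems for the sum and the sum of squares of these variables for $\alpha<7/9$, on a grid sparser by a power of $N$ than the full grid $\mathcal G=\{kn/N:0\le k<\lfloor N/n\rfloor\}$.

They leave open larger $\alpha$, the full grid, a conjectured Gumbel law for the maximum, and non-Gaussian series. We settle these four questions.

For non-Gaussian linear processes, Deitmar [3] proves a Marchenko–Pastur law for the smoothed periodogram, without fluctuations. Central limit theorems for correlation matrices of temporally independent data are in [4, 5]. Hounyo, Kao and Kim [6] treat the quadratic time-domain statistic for Gaussian series with a common, known autocovariance.

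### 1.2 Assumptions and centrings

We assume that, for a constant $C_0$ and all $m$ and $N$:

**(A1)** $\sum_l(1+|l|)\big(|\mathbb Ey_{m,l}\bar y_{m,0}|+|\mathbb Ey_{m,l}y_{m,0}|\big)\le C_0$, and $s_m(\lambda):=\sum_l\mathbb E[y_{m,l}\bar y_{m,0}]e^{-2\pi il\lambda}\ge1/C_0$.

**(A2)** Eighth moments exist, and $\sum_{t_2,\dots,t_k}|\operatorname{cum}(y_{m,0},y_{m,t_2},\dots,y_{m,t_k})|\le C_0$ for $3\le k\le8$, also when any of the arguments are conjugated.

Condition (A2) is void for Gaussian series. It holds for linear processes with uniformly summable coefficients and i.i.d. innovations with bounded eighth moments.

A set $\mathcal V$ of $J$ frequencies is *admissible* if its elements differ by multiples of $1/N$ and the windows $\{\nu+j/N:|j|\le B/2\}$ are disjoint modulo 1. Unless all series are proper (meaning $\mathbb Ey_{m,l}y_{m,0}\equiv0$), we also require the windows to lie in $(0,\frac12)\cap N^{-1}\mathbb Z$. Always $J\le N/n$. In the setting of [1], every single frequency is admissible, and so is $\mathcal G$.

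**Deterministic centring.** Put $p_{mj}=s_m(\nu+j/N)/\sum_{|i|\le B/2}s_m(\nu+i/N)$. By [7, Theorem 2.4], the system
$$a_m=\frac{-1}{z(1+\sum_jp_{mj}b_j)},\qquad b_j=\frac{-1}{z(1+\sum_mp_{mj}a_m)}\tag{1}$$
has a unique solution among Stieltjes transforms of probability measures on $[0,\infty)$. Let $\pi_\nu$ be the measure of mass $M$ with transform $\sum_ma_m$, and put
$$\kappa_\nu=\int f\,d\pi_\nu-f_2 .$$

**Data-driven centring.** Let $\Phi_1,\dots,\Phi_M$ be diagonal matrices whose diagonal entries are i.i.d. uniform phases, independent of the data. Let $\hat\kappa_\nu$ be the expectation, over the phases only, of the statistic $T_\nu$ computed from the vectors $\Phi_mu_m$. This is the phase randomisation of [8].

### 1.3 Statements

**Theorem 1.** Assume (A1) and (A2). Let $f\in C_c^\infty(\mathbb R)$ be real and let $\mathcal V$ be admissible. Then $\|\hat\kappa_\nu-\kappa_\nu\|_{L^2}\le C\eta$ for $\nu\in\mathcal V$.

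Let $X$ be either $(T_\nu-\kappa_\nu)_{\nu\in\mathcal V}$ or $(T_\nu-\hat\kappa_\nu)_{\nu\in\mathcal V}$, and let $Z\sim\mathcal N(0,I_J)$ be independent of $X$. For every $\tau\in(0,1]$,
$$d_{TV}\big(X+\tau Z,\ \mathcal N(0,(\sigma^2+\tau^2)I_J)\big)\le C\tau^{-2}\sqrt J\,\eta .$$

**Corollary 2.** Suppose also that $\liminf\sigma>0$ and $\sqrt J\eta\to0$. Put $\xi=X/\sigma$.

1. For deterministic unit vectors $v\in\mathbb R^J$, $v\cdot\xi\Rightarrow\mathcal N(0,1)$. In particular $J^{-1/2}\sum_\nu\xi_\nu\Rightarrow\mathcal N(0,1)$.
2. If $J\to\infty$, then $(2J)^{-1/2}\sum_\nu(\xi_\nu^2-1)\Rightarrow\mathcal N(0,1)$.
3. If $J\to\infty$ and $\sqrt J\eta\log^2J\to0$, then $\frac12(\max_\nu\xi_\nu^2-2\log J+\log\log J+\log\pi)$ converges in law to the standard Gumbel distribution.

The same holds if $f$ is only $C^\infty$ near $\operatorname{supp}\mu_{c_\infty}$. The centrings are then computed from $f\chi$, where $\chi$ is a smooth cutoff equal to 1 near that support. For $f(x)=(x-1)^2$ we have $\sigma^2=2c^2$, and one may use the closed form
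$$\hat\kappa_\nu=\sum_{m\ne m'}\sum_j|u_{mj}|^2|u_{m'j}|^2.\tag{2}$$

For $J=1$, the hypothesis $\sqrt J\eta\to0$ is automatic. For any admissible set, $\sqrt J\eta\le\sqrt\delta+\sqrt N/n$. So on the full grid, parts 1 and 2 hold for $\sqrt N\ll n\ll N$, and part 3 holds for $\sqrt N\log^2N\ll n\ll N$. **This includes every $\alpha\in(1/2,1)$.**

The next result recovers the limit theorems of [1] and shows that a new centring is necessary.

**Proposition 3.** If in addition $\sup_m\|s_m\|_{C^4}\le C_0$, then $\kappa_\nu=\kappa_\nu^0+O(n\delta^4)$. Consequently, when $n\asymp N^\alpha$ with $\alpha>1/2$, the centring $\kappa^0_\nu$ may be used in Corollary 2:

- at one frequency and for the maximum, if $\alpha<4/5$;
- for the sum of squares, if $\alpha<15/19$;
- for the sum, if $\alpha<7/9$.

For every $\alpha\in[4/5,1)$, the one-frequency theorem with centring $\kappa^0_\nu$ fails for some Gaussian series with a $C^\infty$ spectral density.

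All results concern the null hypothesis of independence. We make no claim about the full grid when $n=O(\sqrt N)$.

**Method.** We decompose all the $T_\nu$ at once into martingale differences over the series, following the scalar argument of Bai and Silverstein [9]. Fourth cumulants could correlate different windows. However, the normalisation of $u_m$ makes the relevant quadratic forms traceless, and an isotropic resolvent estimate then makes these correlations negligible. We use Gaussian calculus as in [10] and exclude outliers as in [11]. The smoothed total variation distance is studied in [12]; we bound it by a Hermite expansion, as is usual for Gaussian mixtures [13].

## 2. Conventions and deterministic facts

Constants are uniform in $m$, $\nu$, $\mathcal V$ and $\tau$, and $N$ is large. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator (or Euclidean), Frobenius and trace norms. For random variables, $\|\cdot\|_p$ is the $L^p$ norm, and $O_2(\epsilon)$ denotes a variable of $L^2$ norm at most $C\epsilon$.

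For $n\times n$ matrices, put $\operatorname{tr}=n^{-1}\operatorname{Tr}$ and $Y^\circ=Y-(\operatorname{tr}Y)I$. Let $P_m=\operatorname{diag}(p_{mj})_j$. Then $\operatorname{Tr}P_m=1$, and (A1) gives $\|nP_m-I\|\le C\delta$.

For $\phi\in C_c^\infty(\mathbb R)$, the Helffer–Sjöstrand formula gives a complex measure $\varrho_\phi$ on a bounded subset of $\mathbb C\setminus\mathbb R$ such that
$$\phi(x)=\int\frac{\varrho_\phi(dz)}{x-z},\qquad \int|\Im z|^{-k}\,d|\varrho_\phi|<\infty\quad\text{for all }k.$$
Put $\varrho=\varrho_{f'}$. *In estimates involving a spectral parameter $z$, that parameter is bounded and non-real, and constants may contain a fixed power of $1/|\Im z|$.* These powers disappear on integration against $\varrho_\phi$.

**Rank-one perturbations.** Let $S\ge0$, $Q=(S-z)^{-1}$ and $Q_+=(S+ww^*-z)^{-1}$. Then
$$Q_+=Q-\frac{Qww^*Q}{1+w^*Qw},\qquad\|Q_+-Q\|_*\le\frac1{|\Im z|}.\tag{3}$$
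If $d$ is the value at $z$ of the Stieltjes transform of a finite positive measure on $[0,\infty)$, then $|1+d|\ge|\Im z|/|z|$. Such values $d$ form a convex set. So all denominators $1+d$ below are bounded away from zero, and Taylor's formula applies to $\log(1+d)$.

By interlacing, $\log(1+w^*Qw)=\sum_i\int_{\lambda_i}^{\lambda_i^+}(x-z)^{-1}dx$, where $\lambda_i$ and $\lambda_i^+$ are the ordered eigenvalues of $S$ and $S+ww^*$. Hence
$$\operatorname{Tr}f(S+ww^*)-\operatorname{Tr}f(S)=\int\log(1+w^*Qw)\,d\varrho.\tag{4}$$

**Marchenko–Pastur identities.** Let $\mathsf m$ be the Stieltjes transform of $\mu_c$, and let $g=c\mathsf m-(1-c)/z$. Then $g$ is the transform of a probability measure on $[0,\infty)$, and
$$z=-\frac1g+\frac c{1+g},\qquad\frac1{1+g}=-z\mathsf m,\qquad\frac1{zg}=-(1+c\mathsf m).\tag{5}$$

Put $\zeta=-\sqrt c\,g/(1+g)$. Then $z=1+c+\sqrt c(\zeta+\zeta^{-1})$ and $|\zeta|<1$. It follows that $1-|\zeta|\ge|\Im z|/C$, and that $\zeta(x+i0)=e^{-i\theta}$ at $x=1+c+2\sqrt c\cos\theta$. Thus $\zeta^l$ is the Stieltjes transform of the signed density $-\pi^{-1}\sin l\theta$. Integration by parts gives
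$$\int\zeta^l\,d\varrho=-lf_l\qquad(l\ge1).\tag{6}$$

Finally, by (5) and partial fractions,
$$h(\lambda):=\int\frac{\varrho(dz)}{(\lambda-z)(1+g(z))}=\int\frac{\lambda f'(\lambda)-xf'(x)}{\lambda-x}\,\mu_c(dx).\tag{7}$$
In particular $h$ is real and bounded.

## 3. Estimates for one series

In this section we fix $m$ and drop it from the notation. The first lemma bounds graph sums of the kind studied in [14].

**Lemma 4.** Let $k\in\{2,3,4\}$, and let $W_1,\dots,W_k$ be $N\times N$ matrices with $\|W_i\|\le b$ and $\|W_i\|_F\le\phi$. Then
$$|\operatorname{cum}(y^*W_1y,\dots,y^*W_ky)|\le Cb^{k-2}\phi^2 .$$

*Proof.* Extend each $W_i$ by zero to $\mathbb Z^2$. By the Leonov–Shiryaev formula [15, Theorem 2.3.2], the joint cumulant of $k$ products $\bar y_ty_{t'}$ is a sum, over indecomposable partitions of the $2k$ factors, of products of block cumulants. Singleton blocks contribute zero.

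Each remaining partition defines a connected multigraph whose vertices are the blocks and whose edges are the $k$ products. All degrees are at least 2.

In each block, fix the lags relative to one time index. By stationarity the block cumulants depend only on these lags, and they are summable by (A1) and (A2). It therefore suffices to bound a sum, over one integer index per vertex, of a product of matrix entries along the edges. The matrices are shifts of the $W_i$ and obey the same norm bounds.

Suppose there are at least three vertices. The total degree is at most 8, so some vertex has degree 2, and by connectedness it carries no loop. Summing out its index replaces two matrices by their product, up to transposition. This product is $b$ times a matrix obeying the same two bounds. By repeating this step, we may assume there are at most two vertices and still $k\ge2$ edges.

If there is one vertex, apply Cauchy–Schwarz to two loops and bound all other entries by $b$. If two vertices are joined by at least two edges, do the same with two of those edges. Otherwise one edge joins the two vertices, and each vertex carries a loop. The sum is then $d^\top Wd'$, where $d$ and $d'$ are entrywise products of diagonals and $\|d\|\|d'\|\le b^{k-3}\phi^2$. ∎

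Let $\bar s_\nu=n^{-1}\sum_js(\nu+j/N)$, and put
$$x_\nu=\bar s_\nu^{-1/2}F_\nu y,\qquad q_\nu(Y)=n^{-1}\operatorname{Tr}Y(x_\nu x_\nu^*-\mathbb Ex_\nu x_\nu^*).$$
Since $F_\nu F_{\nu'}^*=1_{\nu=\nu'}I$ on $\mathcal V$, Lemma 4 with $b=\phi$ gives, for deterministic $Y$,
$$\|q_\nu(Y)\|_4\le C\|Y\|_F/n.\tag{8}$$
Write the $t$-th column of $F_\nu$ as $\sqrt\delta\,e_t$, so that $\|e_t\|=1$.

**Lemma 5.** For $\nu,\nu'\in\mathcal V$,
$$\|\mathbb Ex_\nu x_{\nu'}^*-1_{\nu=\nu'}nP\|_*+\|\mathbb Ex_\nu x_{\nu'}^\top\|_*\le C\delta.\tag{9}$$
If $\|Y\|,\|Y'\|\le1$, then
$$\mathbb Eq_\nu(Y)^2=n^{-1}\operatorname{tr}Y^2+O(1/N),\tag{10}$$
$$|\mathbb Eq_\nu(Y)q_{\nu'}(Y')|\le\frac C{N^2}\Big(1+\sum_{t,t'=1}^N\vartheta_{t-t'}|e_t^*Ye_{t'}|\Big)\qquad(\nu\ne\nu').\tag{11}$$
Here the weights $\vartheta_l\ge0$ depend only on the law of $y$, and $\sum_l\vartheta_l\le C_0$.

*Proof.* Let $L_l$ be the $N\times N$ matrix with entries $1_{t-t'=l}$. Let $U$ be $L_1$ with its $(1,N)$ entry changed to $e^{-2\pi iN\nu}$. This unitary matrix is the same for all $\nu\in\mathcal V$, and
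$$F_\nu U=\operatorname{diag}(e^{-2\pi i(\nu+j/N)})F_\nu.$$
The matrix $U^l-L_l$ has at most $|l|$ nonzero entries, all of modulus one. Multiplying it by $F_\nu$ on the left and by $F_{\nu'}^*$ or $F_{\nu'}^\top$ on the right therefore gives trace norm at most $|l|\delta$.

Now expand $\mathbb Eyy^*$ and $\mathbb Eyy^\top$ in the $L_l$ and replace $L_l$ by $U^l$. This proves (9), because admissibility gives either $\mathbb Eyy^\top=0$ or $F_\nu F_{\nu'}^\top=0$.

Next, $\mathbb Eq_\nu(Y)q_{\nu'}(Y')$ is the sum of two pairing terms and a fourth-cumulant term. By (9), the pairings contribute $1_{\nu=\nu'}(n^{-1}\operatorname{tr}YY'+O(1/N))+O(N^{-2})$. For the cumulant term, write
$$n^{-1}x_\nu^*Yx_\nu=(N\bar s_\nu)^{-1}\sum_{t,t'}\bar y_t\,(e_t^*Ye_{t'})\,y_{t'},$$
and bound the corresponding coefficients for $Y'$ by $C/N$. This bounds the cumulant term by the double sum in (11), including its prefactor, with $\vartheta_l=\sum_{k,k'}|\operatorname{cum}(\bar y_l,y_0,\bar y_k,y_{k'})|$. That bound holds for $\nu=\nu'$ as well, and it is always $O(1/N)$. ∎

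**Lemma 6.** Let $\|Y\|\le1$ and $\|v\|=1$, and put $\Delta(Y)=u^*Yu-\operatorname{Tr}PY$.

- (a) $\|\Delta(Y)\|_4+\|v^*u\|_4\le Cn^{-1/2}$.
- (b) $\Delta(Y)=q(Y^\circ)+O_2(\eta n^{-1/2})$.
- (c) $\mathbb E\Delta(Y)^2=n^{-1}\big(\operatorname{tr}Y^2-(\operatorname{tr}Y)^2\big)+O(\eta/n)$.
- (d) The matrix $D=n(\mathbb Euu^*-P)$ satisfies $\operatorname{Tr}D=0$, $\|D\|_*\le C$ and $\|D\|\le C\eta$.

*Proof.* Put $r=\|x\|^2/n$. By (8) and (9), $\|1-r\|_4\le Cn^{-1/2}$. Since $r\,uu^*=xx^*/n$, (9) also gives
$$\Delta=q\big(Y-(\operatorname{Tr}PY)I\big)+(1-r)\Delta+O(1/N).$$
As $|\Delta|\le2$, this yields $\|\Delta\|_4\le Cn^{-1/2}$, and then $(1-r)\Delta=O_2(1/n)$.

Part (b) follows because $|\operatorname{Tr}PY-\operatorname{tr}Y|\le C\delta$. Part (c) follows from (b) and (10). Taking expectations in the display gives $|\operatorname{Tr}DY|=n|\mathbb E\Delta|\le C$, so $\|D\|_*\le C$. Clearly $\operatorname{Tr}D=0$.

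Finally, $r|v^*u|^2=q(vv^*)+v^*Pv+O(1/N)=O_2(1/n)$, and $\mathbb P(r<\frac12)\le Cn^{-2}$. Hence $\mathbb E|v^*u|^4\le Cn^{-2}$. It follows that
$$\mathbb E|v^*u|^2=v^*Pv+O(1/N)+\mathbb E(1-r)|v^*u|^2=v^*Pv+O(\eta/n),$$
which gives $\|D\|\le C\eta$. ∎

## 4. Resolvent estimates

Fix $\nu$. A *regular family* is a family of independent vectors $w_1,\dots,w_M$ in which each $w_m$ is $u_m$, or $\Phi_mu_m$, or a circular Gaussian vector $\gamma_m$ of covariance $P_m$. Put $\Delta_m(Y)=w_m^*Yw_m-\operatorname{Tr}P_mY$.

Conditioning on $\Phi_m$ shows that $\Phi_mu_m$ satisfies Lemma 6(a), (c) and (d). By Wick's formula, $\gamma_m$ satisfies (a), satisfies (d) with $D=0$, and satisfies (c) *without the term* $-(\operatorname{tr}Y)^2$.

**Lemma 7.** For a regular family, let $S_m=\sum_{i\ne m}w_iw_i^*$ and $Q=(S_m-z)^{-1}$. For deterministic unit vectors $v,v'$,
$$\operatorname{tr}Q=g+O_2(\eta),\qquad v^*Qv'=g\,v^*v'+O_2(\eta).\tag{12}$$
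Form $Q'$ by keeping $k$ of the vectors and resampling the others independently. With $g_i=g(z_i)$ and $\zeta_i=\zeta(z_i)$,
$$\operatorname{tr}Q(z_1)Q'(z_2)=\frac{g_1g_2}{1-(k/M)\zeta_1\zeta_2}+O_2(\eta).\tag{13}$$

*Proof.* Let $Q_i$ be the resolvent with $w_i$ also removed. By (3),
$$I+zQ=\sum_{i\ne m}\frac{w_iw_i^*Q_i}{1+w_i^*Q_iw_i}.\tag{14}$$

*The trace.* Put $d=\operatorname{tr}Q$. Lemma 6(a) and (3) give $w_i^*Q_iw_i=d+O_2(\eta)$. Taking the trace of (14) gives $1+zd=cd/(1+d)+O_2(\eta)$. By (5), this can be written as
$$z(d-g)(d+1+c\mathsf m)=O_2(\eta).$$
The last factor has modulus at least $c|\Im\mathsf m|\ge|\Im z|/C$. This proves the first estimate.

*The bilinear form.* By (3) and Lemma 6(a), $v^*(Q-Q_i)v'=O_2(1/n)$. The Efron–Stein inequality gives $\operatorname{Var}(v^*Qv')\le C/n$.

To find the mean, take $\mathbb Ev^*(\cdot)v'$ in (14) and replace each denominator by $1+g$. By Hölder's inequality with exponents $4,4,2$, the error is $O(\eta/n)$ per term. Since $\|n\mathbb Ew_iw_i^*-I\|\le C\eta$, we obtain
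$$v^*v'+z\,\mathbb Ev^*Qv'=\frac c{1+g}\mathbb Ev^*Qv'+O(\eta).$$
Now (5) completes the proof of (12).

*Two resolvents.* Put $A=\operatorname{tr}QQ'$. Then $\operatorname{tr}Q'+z_1A=n^{-1}\sum_iw_i^*QQ'w_i$. For a shared index,
$$w_i^*QQ'w_i=\frac{w_i^*Q_iQ_i'w_i}{(1+w_i^*Q_iw_i)(1+w_i^*Q_i'w_i)}=\frac A{(1+g_1)(1+g_2)}+O_2(\eta).$$
For any other index, $Q'$ is independent of $w_i$, and the term is $A/(1+g_1)+O_2(\eta)$. Summing and using (5) gives $A(1-(k/M)\zeta_1\zeta_2)=g_1g_2+O_2(\eta)$. The bracket has modulus at least $1-|\zeta_1|$, which proves (13). ∎

## 5. The mean

We need a stability bound of a type familiar for quadratic vector equations [16]. Operations on vectors are entrywise, and $\mathbb H$ is the upper half-plane.

**Lemma 8.** Let $V$ be a square matrix with nonnegative entries. Suppose that $\mathbf m,\mathbf m'$ have entries in $\mathbb H$ and satisfy
$$-1/\mathbf m=\boldsymbol\omega+V\mathbf m,\qquad -1/\mathbf m'=\boldsymbol\omega'+V\mathbf m',\qquad\Im\boldsymbol\omega,\ \Im\boldsymbol\omega'\ge\epsilon>0.$$
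If $\mathbf x=\mathbf m\mathbf m'(V\mathbf x+\mathbf r)$, then $\|\mathbf x\|_\infty\le\epsilon^{-2}\|\mathbf r\|_\infty$. In particular, $\|\mathbf m-\mathbf m'\|_\infty\le\epsilon^{-2}\|\boldsymbol\omega-\boldsymbol\omega'\|_\infty$.

*Proof.* Let $\mathbf k=(\Im\mathbf m\,\Im\mathbf m')^{1/2}$, so that $\mathbf k\le1/\epsilon$. Taking imaginary parts and applying Cauchy–Schwarz gives $\mathbf k/|\mathbf m\mathbf m'|\ge\epsilon+V\mathbf k$. At a coordinate where $|\mathbf x|/\mathbf k$ attains its maximum $R$, we get
$$R(\epsilon+V\mathbf k)\le|\mathbf x|/|\mathbf m\mathbf m'|\le RV\mathbf k+\|\mathbf r\|_\infty.$$
Hence $R\le\|\mathbf r\|_\infty/\epsilon$. For the last claim, take $\mathbf x=\mathbf m-\mathbf m'$ and $\mathbf r=\boldsymbol\omega-\boldsymbol\omega'$. ∎

**Lemma 9.** Let $G=(\gamma_1,\dots,\gamma_M)$. Then $\mathbb E\operatorname{Tr}f(G^*G)=\int f\,d\pi_\nu+O(n^{-1/2})$. Only the bounds $p_{mj}\le C/n$ and $M\asymp n$ are used.

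*Proof.* By conjugation we may take $z\in\mathbb H$. Let $\omega=\sqrt z\in\mathbb H$, so that $\Im\omega\ge\Im z/C$. Put
$$V=\begin{pmatrix}0&p\\p^\top&0\end{pmatrix},\qquad R=\left(\begin{pmatrix}0&G^*\\G&0\end{pmatrix}-\omega\right)^{-1}.$$
By (1), the vector $\mathbf m=\omega(a,b)$ has entries in $\mathbb H$ and solves $-1/\mathbf m=\omega+V\mathbf m$.

Let $\mathbf m'_i=\mathbb ER_{ii}$. Gaussian integration by parts gives
$$1+(\omega+(V\mathbf m')_i)\mathbf m'_i=\varepsilon_i:=-\operatorname{Cov}\Big(R_{ii},\sum_kV_{ik}R_{kk}\Big),$$
where the covariance is bilinear. The Gaussian Poincaré inequality gives $\operatorname{Var}\operatorname{Tr}(\Lambda R)\le Cn^{-1}\|\Lambda\|_F^2(\Im\omega)^{-4}$ for deterministic $\Lambda$. Therefore $|\varepsilon_i|\le Cn^{-3/2}(\Im\omega)^{-4}$, with $C$ independent of $z$.

Suppose $n^{-3/2}$ is less than a sufficiently small constant times $(\Im\omega)^6$. Then $|\varepsilon_i|\le\frac12$, so $|1/\mathbf m_i'|\le C/\Im\omega$, and so $|\varepsilon_i/\mathbf m_i'|\le\frac12\Im\omega$. Lemma 8 with $\boldsymbol\omega'=\omega-\varepsilon/\mathbf m'$ gives $\|\mathbf m-\mathbf m'\|_\infty\le Cn^{-3/2}(\Im\omega)^{-7}$. In the opposite case, the same estimate follows from the trivial bound $2/\Im\omega$.

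The upper left block of $R$ is $\omega(G^*G-z)^{-1}$. Sum its diagonal, divide by $\omega$, and integrate against $\varrho_f$. ∎

**Proposition 10.** Both $\mathbb ET_\nu$ and $\mathbb E\hat\kappa_\nu$ equal $\kappa_\nu+O(\eta)$.

*Proof.* We have $T_\nu=\operatorname{Tr}f(\sum_mu_mu_m^*)+(M-n)f(0)$, and the same identity holds for the other Gram matrices. Replace the $\gamma_m$ one at a time by the $u_m$, or by the $\Phi_mu_m$.

At step $m$, let $Q$ be the resolvent formed from the other vectors, and let $d=\operatorname{Tr}P_mQ=g+O_2(\eta)$. Let $\mathbb E'$ be the expectation over $w_m$ alone. Taylor's formula and Lemma 6(a), (d) give
$$\mathbb E'\log(1+w_m^*Qw_m)=\log(1+d)+\frac{\operatorname{Tr}D(Q-gI)}{n(1+d)}-\frac{\mathbb E'\Delta_m(Q)^2}{2(1+d)^2}+O(n^{-3/2}).$$
Diagonalise the deterministic matrix $D$. Since $\|D\|_*\le C$, (12) shows that the second term is $O_2(\eta/n)$.

By Lemma 6(c) and its Gaussian version, the replacement changes the left side by
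$$\frac{(\operatorname{tr}Q)^2}{2n(1+d)^2}+O_2(\eta/n)=\frac{\zeta^2}{2M}+O_2(\eta/n).$$
By (4) and (6), each step changes the expected statistic by $-f_2/M+O(\eta/n)$. Sum over $m$ and apply Lemma 9. ∎

## 6. Fluctuations

For a regular family put $S=\sum_iw_iw_i^*$. Apply (4) to $S_m$ and $w_m$, and expand around $d=\operatorname{Tr}P_mQ$:
$$\log(1+w_m^*Qw_m)=\log(1+d)+\frac{\Delta_m(Q)}{1+g}+O\big(|\Delta_m(Q)|^2+|\Delta_m(Q)||d-g|\big).$$
Conditioning on $S_m$ shows that the remainder is $O_2(\eta n^{-1/2})$. By (7),
$$\operatorname{Tr}f(S)=A_m+\Delta_m(h(S_m))+O_2(\eta n^{-1/2}),\tag{15}$$
where $A_m$ depends only on $S_m$. Also, (7) and (12) give, for deterministic unit vectors,
$$v^*h(S_m)^\circ v'=O_2(\eta).\tag{16}$$

### 6.1 The data-driven centring

Apply (15) to the family $(\Phi_iu_i)$. Averaging its middle term over $\Phi_m$ gives $u_m^*Yu_m-\operatorname{Tr}P_mY$, where $Y$ is the diagonal part of $h(S_m)$. By (16), $\mathbb E\|Y^\circ\|_F^2\le Cn\eta^2$. Lemma 6(b) and (8) then show that this average is $O_2(\eta n^{-1/2})$.

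Averaging over the other phases does not increase $L^2$ norms. So $\hat\kappa_\nu$ is within $O_2(\eta n^{-1/2})$ of a variable that does not depend on $y_m$. The Efron–Stein inequality gives $\operatorname{Var}\hat\kappa_\nu\le C\eta^2$. With Proposition 10,
$$\hat\kappa_\nu=\kappa_\nu+O_2(\eta).\tag{17}$$
This is the first assertion of Theorem 1.

### 6.2 The martingale

Now take $w_i=u_i$. Let $\mathbb E_m$ be the conditional expectation given $y_1,\dots,y_m$. Define
$$H_{m,\nu}=\mathbb E_{m-1}\,h(S_{m,\nu})^\circ,\qquad U_m=\big(q_{m,\nu}(H_{m,\nu})\big)_{\nu\in\mathcal V}\in\mathbb R^J.$$
The matrices $H_{m,\nu}$ are Hermitian and uniformly bounded.

Apply $\mathbb E_m-\mathbb E_{m-1}$ to (15) and use Lemma 6(b). The term $A_m$ vanishes. The remainders are martingale differences, hence orthogonal. Therefore
$$T_\nu-\mathbb ET_\nu=\sum_{m=1}^MU_{m,\nu}+O_2(\eta).\tag{18}$$

For a unit vector $v\in\mathbb R^J$, the variable $v\cdot U_m$ is a centred quadratic form in $y_m$ with matrix
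$$W=n^{-1}\sum_\nu v_\nu\bar s_\nu^{-1}F_\nu^*H_{m,\nu}F_\nu.$$
The windows are orthogonal, so $\|W\|\le C/n$ and $\|W\|_F\le Cn^{-1/2}$. By Lemma 4, conditionally on $y_1,\dots,y_{m-1}$ and for all unit vectors $v_i$,
$$|\operatorname{cum}(v_1\cdot U_m,\dots,v_k\cdot U_m)|\le C_1n^{1-k}\qquad(k=2,3,4).\tag{19}$$

Let $\Omega_m$ be the conditional covariance matrix of $U_m$. Put
$$\varphi(x)=\sum_{l\ge2}l^2f_l^2x^{l-1},\qquad\sigma_m^2=\int_{(m-1)/M}^{m/M}\varphi(x)\,dx.$$
The function $\varphi$ is Lipschitz on $[0,1]$, and $\sum_m\sigma_m^2=\sigma^2$.

**Lemma 11.** $\mathbb E\|\Omega_m-\sigma_m^2I_J\|_F\le C\sqrt J\,\eta/n$.

*Proof.* Form $S_m'$ by resampling the series with index greater than $m$. Then $\operatorname{tr}H_m^2=\mathbb E_{m-1}\operatorname{tr}h(S_m)^\circ h(S_m')^\circ$. With $x=(m-1)/M$, Lemma 7 gives
$$\frac{\operatorname{tr}Q(z_1)^\circ Q'(z_2)^\circ}{(1+g_1)(1+g_2)}=\frac1c\sum_{l\ge2}x^{l-1}\zeta_1^l\zeta_2^l+O_2(\eta).$$
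Integrate against $\varrho\otimes\varrho$. Termwise integration is allowed because $1-|\zeta|\ge|\Im z|/C$. By (6), $\operatorname{tr}H_m^2=\varphi(x)/c+O_2(\eta)$. By (10), each diagonal entry of $\Omega_m$ is $\sigma_m^2+O_2(\eta/n)$.

By (16), $e_t^*H_{m,\nu}e_{t'}=O_2(\eta)$. By (11), each off-diagonal entry of $\Omega_m$ is therefore $O_2(\eta/N)$. Hence
$$\mathbb E\|\Omega_m-\sigma_m^2I_J\|_F^2\le C\eta^2(J/n^2+J^2/N^2).$$
The lemma follows because $J/N\le1/n$. ∎

## 7. Proof of Theorem 1

**Lemma 12.** Let $U,U'$ be centred random vectors in $\mathbb R^J$ that satisfy (19) and are independent of $Z$. If $2C_1J/n\le\tau^2\le1$, then
$$d_{TV}(U+\tau Z,U'+\tau Z)\le\tau^{-2}\|\operatorname{Cov}U-\operatorname{Cov}U'\|_F+C\beta,\qquad\beta:=\frac J{n^2\tau^4}.$$

*Proof.* We first draw three consequences of (19). Let $\tilde U$ be an independent copy of $U$, and put $\Theta=U\cdot\tilde U/\tau^2$.

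- We have $\mathbb E(v\cdot U)^4\le Cn^{-2}\|v\|^4$. Hence $\mathbb E\Theta^4\le C\tau^{-8}n^{-2}\mathbb E\|U\|^4\le C\beta^2$.
- For each $i,j$, we have $\sum_k(\mathbb EU_iU_jU_k)^2\le C_1^2n^{-4}$. Hence $\|\mathbb EU^{\otimes3}\|_F\le C_1J/n^2$.
- We have $\mathbb E\|U\|^2\le\tau^2/2$ and $\operatorname{Var}\|U\|^2\le C(J/n^2+J^2/n^3)\le CJ/n^2$. Hence the event $A=\{\|U\|\le\tau\}$ satisfies $\mathbb P(A^c)\le C\beta$.

In the rest of the proof, $L^1$ and $L^2$ refer to the law of $Z$. The density of $x/\tau+Z$ with respect to that law is $\psi_x(y)=\exp(x\cdot y/\tau-\|x\|^2/(2\tau^2))$. Its Hermite expansion $\psi_x=\sum_k\psi^{(k)}_x$ satisfies
$$\langle\psi_x^{(k)},\psi_{x'}^{(l)}\rangle=1_{k=l}\,(x\cdot x'/\tau^2)^k/k!.$$

Put $R_x=\sum_{k\ge4}\psi_x^{(k)}$, and let $\tilde A$ be the event $A$ for $\tilde U$. On $A\cap\tilde A$ we have $|\Theta|\le1$, so
$$\|\mathbb ER_U1_A\|_{L^2}^2=\mathbb E\,1_{A\cap\tilde A}\sum_{k\ge4}\Theta^k/k!\le\mathbb E\Theta^4\le C\beta^2.$$
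On the complement, $\|\mathbb E\psi_U1_{A^c}\|_{L^1}=\mathbb P(A^c)\le C\beta$. Also, for $k\le3$,
$$\|\mathbb E\psi_U^{(k)}1_{A^c}\|_{L^2}^2\le\mathbb E(1+\Theta^4)1_{A^c\cap\tilde A^c}\le C\beta^2.$$
Together these bounds give $\|\mathbb ER_U\|_{L^1}\le C\beta$.

Moreover $\mathbb E\psi_U^{(1)}=0$, and $\|\mathbb E\psi_U^{(3)}\|_{L^2}\le\tau^{-3}\|\mathbb EU^{\otimes3}\|_F\le C\beta$. So the density $\mathbb E\psi_U$ is within $C\beta$ of $1+\mathbb E\psi_U^{(2)}$ in $L^1$, and likewise for $U'$. Finally,
$$\|\mathbb E\psi_U^{(2)}-\mathbb E\psi_{U'}^{(2)}\|_{L^2}=2^{-1/2}\tau^{-2}\|\operatorname{Cov}U-\operatorname{Cov}U'\|_F.\qquad∎$$

**Completion of the proof.** Put $\epsilon=\tau^{-2}\sqrt J\eta$. We may assume that $\epsilon$ is below a small constant, since otherwise the theorem is trivial. Then $J/n\le\epsilon^2\tau^4$, so Lemma 12 applies.

Let $U'_m\sim\mathcal N(0,\sigma_m^2I_J)$ be independent of each other and of everything else. They satisfy (19) after enlarging $C_1$. Compare successively the laws of
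$$\sum_{i\le m}U_i+\sum_{i>m}U_i'+\tau Z,\qquad m=0,\dots,M.$$
At step $m$, condition on $y_1,\dots,y_{m-1}$ and $(U_i')_{i>m}$. Lemmas 11 and 12 bound the total of the $M$ errors by
$$CM\Big(\frac{\sqrt J\eta}{n\tau^2}+\frac J{n^2\tau^4}\Big)\le C(\epsilon+\epsilon^2).$$

By Proposition 10, (17) and (18), $\mathbb E\|X-\sum_mU_m\|\le C\sqrt J\eta$. For deterministic $x,x'$ we have $d_{TV}(x+\tau Z,x'+\tau Z)\le\|x-x'\|/\tau$. So replacing $\sum_mU_m$ by $X$ costs at most $C\epsilon$. ∎

The same proof applies to any centring that equals $\kappa_\nu+O_2(\eta)$.

## 8. Proof of Corollary 2

### 8.1 The limit laws

Choose $\tau\to0$ so that $\tau^{-2}\sqrt J\eta\to0$, and put $\tau'=\tau/\sigma$. By Theorem 1, the vector $\xi'=(\xi+\tau'Z)/\sqrt{1+\tau'^2}$ is within $o(1)$ of a standard Gaussian vector in total variation. The three limit laws are classical for such a vector.

Substituting $\xi=\sqrt{1+\tau'^2}\,\xi'-\tau'Z$, and using the independence of $\xi$ and $Z$, gives
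$$v\cdot\xi=v\cdot\xi'+O_P(\tau),\qquad \|\xi\|^2=\|\xi'\|^2+O_P(\tau\sqrt J),\qquad \|\xi\|_\infty^2=\|\xi'\|_\infty^2+O_P(\tau\log 2J).$$
For the middle relation, note that $\|\xi\|=O_P(\sqrt J)$ and
$$(1+\tau'^2)(\|\xi'\|^2-J)=\|\xi\|^2-J+2\tau'\xi\cdot Z+\tau'^2(\|Z\|^2-J).$$
This proves parts 1 and 2. Under the hypothesis of part 3 we can also arrange $\tau\log J\to0$, which proves part 3.

### 8.2 Removing the cutoff

It suffices to show that, for each open set $O\supset\operatorname{supp}\mu_{c_\infty}$,
$$\mathbb P\big(\hat C(\nu)\text{ has an eigenvalue outside }O\big)\le C\eta^2.\tag{20}$$
A union bound over $\mathcal V$ then costs $CJ\eta^2\to0$.

Choose $\chi_1,\chi_2\in C_c^\infty(O)$ with values in $[0,1]$, such that $\chi_1=1$ near $\operatorname{supp}\mu_{c_\infty}$ and $\chi_2=1$ near $\operatorname{supp}\chi_1$.

Write $G=n^{-1/2}\Gamma+\mathcal E$, where $\Gamma$ has i.i.d. standard complex Gaussian entries and $\mathcal E_{jm}=(\sqrt{p_{mj}}-n^{-1/2})\Gamma_{jm}$. A net argument gives $\|\mathcal E\|\le C\delta$ except with probability $e^{-n}$. The extreme singular values of $n^{-1/2}\Gamma$ converge to $|1\pm\sqrt{c_\infty}|$ by the Bai–Yin theorem [17, Theorem 5.11]. By Gaussian concentration, any fixed deviation has exponentially small probability. Hence
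$$\mathbb E\operatorname{Tr}(1-\chi_i)(G^*G)\le Ce^{-n/C}.\tag{21}$$

Put $N_i=M-\operatorname{Tr}\chi_i(\hat C)\ge0$. For $f=\chi_i$ we have $f_2=0$. So Lemma 9, Proposition 10 and (21) give $\mathbb EN_i\le C\eta$.

For $f=\chi_2$, formula (7) shows that $h$ belongs to $C_c^\infty$ and vanishes at $0$ and on $\operatorname{supp}\chi_1$. By interlacing, $\operatorname{Tr}h(S_m)^2\le C+\operatorname{Tr}h(\hat C)^2\le C(1+N_1)$. By Jensen's inequality, $\mathbb E\|H_m\|_F^2\le C$. Then (8) and (18) give $\operatorname{Var}N_2\le C\eta^2$. Thus $\mathbb P(N_2\ge1)\le\mathbb EN_2^2\le C\eta^2$, which proves (20).

### 8.3 The closed form (2)

First we show that $\pi_\nu$ is carried by $\{\chi_1=1\}$ for large $N$. Replace each $p_{mj}$ by an $L\times L$ block with entries $p_{mj}/L$. This multiplies $M$, $n$ and $\pi_\nu$ by $L$ and leaves the numbers $np_{mj}$ unchanged. Lemma 9 and (21) then give $L\int(1-\chi_1)\,d\pi_\nu\to0$ as $L\to\infty$, as required.

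So the cutoff does not affect $\kappa_\nu$. For $f(x)=(x-1)^2$ we have $f_2=c$ and $f_l=0$ for $l>2$. Write $p_m=(p_{mj})_j$. Expanding (1) at infinity shows that the measure with transform $a_m$ has first moment $1$ and second moment $1+p_m\cdot\sum_{m'}p_{m'}$. Hence
$$\kappa_\nu=\Big\|\sum_mp_m\Big\|^2-c=\sum_{m\ne m'}p_m\cdot p_{m'}+O(\delta^2).\tag{22}$$

Write $(|u_{mj}|^2)_j=\bar p_m+d_m$, where $\bar p_m$ is the mean. By Lemma 6(d), the vector $\bar p_m-p_m$ has sum zero and $\ell^1$ norm $O(1/n)$. Also, all entries of $\bar p_m$ and $p_m$ are $n^{-1}+O(\eta/n)$. Hence $\bar p_m\cdot\bar p_{m'}=p_m\cdot p_{m'}+O(\eta/n^2)$, and (2) has mean $\kappa_\nu+O(\eta)$.

Since each $d_m$ has sum zero, the centred part of (2) is
$$2\sum_md_m\cdot v_m+\sum_{m\ne m'}d_m\cdot d_{m'},\qquad v_m=\sum_{m'\ne m}(\bar p_{m'}-n^{-1}\mathbf 1),\quad\|v_m\|_\infty\le C\eta.$$
Lemma 6 and (8) give $\mathbb E\|d_m\|^2\le C/n$ and, for deterministic $v$,
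$$\|v\cdot d_m\|_2\le C(n^{-1}\|v\|+\eta n^{-1/2}\|v\|_\infty).$$
So the terms of the first sum are $O_2(\eta n^{-1/2})$, and those of the second are $O_2(\eta/n)$. Terms with different index sets are orthogonal. Therefore (2) equals $\kappa_\nu+O_2(\eta)$. ∎

## 9. Proof of Proposition 3

**The expansion.** For $|\theta|\le1$, define $p_{mj}(\theta)$ using $s_m(\nu+\theta j/N)$ in place of $s_m(\nu+j/N)$. Then $|\partial_\theta^kp_{mj}|\le C\delta^k/n$ for $k\le4$.

In the notation of Lemma 9, Lemma 8 with $\mathbf m'=\mathbf m$ bounds the inverse of $\operatorname{diag}(\mathbf m^{-2})-V$ on $\ell^\infty$. By the implicit function theorem and repeated differentiation, the solution of (1) is $C^4$ in $\theta$, with $k$-th derivatives $O(\delta^k)$. At $\theta=0$ it is $a_m=\mathsf m$, $b_j=g$.

Put $\bar b=n^{-1}\sum_jb_j$ and $r_m=\sum_jp_{mj}b_j$. The reflection $j\mapsto-j$ shows that both are even in $\theta$. Hence $\bar b(1)=g+\beta+O(\delta^4)$, where $\beta$ is the coefficient of $\theta^2$ in $\bar b$.

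System (1) reads
$$-\frac1{b_j}=z-\sum_m\frac{p_{mj}}{1+r_m}.$$
Its first-order term gives $\partial_\theta b_j(0)=-\dfrac{cg^2\ell}{1+g}\dfrac jN$. Averaging the equation over $j$ and comparing coefficients of $\theta^2$ gives
$$\frac\beta{g^2}-\frac{c^2g\,\ell^2v_N}{(1+g)^2}=\frac c{(1+g)^2}\Big(\beta-\frac{cg^2\ell^2v_N}{1+g}\Big).$$
By (5), $g^{-2}-c(1+g)^{-2}=1/g'$. Therefore
$$\beta=c^2\ell^2v_N\frac{gg'}{(1+g)^3}=\tfrac12c\,\ell^2v_N\,(\zeta^2)'.$$

By (1), $\sum_ma_m-\sum_jb_j=(n-M)/z$, which does not depend on $\theta$. By (6), $\int(\zeta^2)'\,d\varrho_f=-\int\zeta^2\,d\varrho=2f_2$. Hence
$$\int f\,d\pi_\nu=M\int f\,d\mu_c+M\ell^2v_Nf_2+O(n\delta^4).$$
This is the claim $\kappa_\nu=\kappa^0_\nu+O(n\delta^4)$.

**The exponents.** Using $\kappa^0$ shifts $\xi$ by a deterministic vector $d$ with $\|d\|_\infty=O(N^{5\alpha-4})$. The shift is negligible:

- at one frequency, if $\|d\|_\infty\to0$;
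- for the maximum, if $\sqrt{\log J}\,\|d\|_\infty\to0$;
- for the sum, if $\sqrt J\,\|d\|_\infty\to0$;
- for the sum of squares, if $J^{1/4}\|d\|_\infty\to0$, because part 1 of Corollary 2 gives $\|\xi+d\|^2-\|\xi\|^2=O_P(\|d\|)+\|d\|^2$.

Substituting $J=O(N^{1-\alpha})$ gives the stated ranges.

**Failure for $\alpha\ge4/5$.** Take $f(x)=(x-1)^2$. Take circular Gaussian series with a common smooth positive spectral density equal to $e^\lambda$ near a fixed $\nu$. Then $\ell=1$ and $v_N=(n^2-1)/(12N^2)$. Summing geometric series,
$$n\sum_jp_{mj}^2=n\tanh\frac1{2N}\coth\frac\delta2=1+\frac{\delta^2}{12}-\frac{\delta^4}{720}+O(\delta^6+N^{-2}).$$
By the first equality in (22), $\kappa_\nu-\kappa_\nu^0\sim-c^2n\delta^4/720$. For $\alpha\ge4/5$ this stays away from zero. Since $(T_\nu-\kappa_\nu)/\sigma\Rightarrow\mathcal N(0,1)$, the same cannot hold with $\kappa_\nu^0$. ∎

## References

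1. P. Loubaton, A. Rosuel, P. Vallet, *Correlation tests and sample spectral coherence matrix in the high-dimensional regime*, arXiv:2501.04371.
2. P. Loubaton, A. Rosuel, *Properties of linear spectral statistics of frequency-smoothed estimated spectral coherence matrix of high-dimensional Gaussian time series*, Electron. J. Stat. 15 (2021).
3. B. Deitmar, *Marchenko–Pastur laws for Daniell smoothed periodograms*, arXiv:2408.14618.
4. J. Gao, X. Han, G. Pan, Y. Yang, *High dimensional correlation matrices: the central limit theorem and its applications*, J. R. Stat. Soc. B 79 (2017).
5. X. Mestre, P. Vallet, *Correlation tests and linear spectral statistics of the sample correlation matrix*, IEEE Trans. Inform. Theory 63 (2017).
6. U. Hounyo, C. Kao, M. S. Kim, *A high-dimensional LM test for cross-sectional independence with serially correlated data*, arXiv:2611.02308.
7. W. Hachem, P. Loubaton, J. Najim, *Deterministic equivalents for certain functionals of large random matrices*, Ann. Appl. Probab. 17 (2007).
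8. J. Theiler, S. Eubank, A. Longtin, B. Galdrikian, J. D. Farmer, *Testing for nonlinearity in time series: the method of surrogate data*, Physica D 58 (1992).
9. Z. D. Bai, J. W. Silverstein, *CLT for linear spectral statistics of large-dimensional sample covariance matrices*, Ann. Probab. 32 (2004).
10. L. Pastur, M. Shcherbina, *Eigenvalue Distribution of Large Random Matrices*, AMS, 2011.
11. U. Haagerup, S. Thorbjørnsen, *A new application of random matrices: Ext($C^*_{\rm red}(F_2)$) is not a group*, Ann. of Math. 162 (2005).
12. Z. Goldfeld, K. Kato, *Limit distribution for smooth total variation and χ²-divergence in high dimensions*, arXiv:2002.01013.
13. Y. Wu, P. Yang, *Optimal estimation of Gaussian mixtures via denoised method of moments*, Ann. Statist. 48 (2020).
14. J. Mingo, R. Speicher, *Sharp bounds for sums associated to graphs of matrices*, J. Funct. Anal. 262 (2012).
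15. D. R. Brillinger, *Time Series: Data Analysis and Theory*, SIAM, 2001.
16. O. Ajanki, L. Erdős, T. Krüger, *Quadratic vector equations on complex upper half-plane*, Mem. Amer. Math. Soc. 261 (2019).
17. Z. D. Bai, J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.
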